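\documentclass[11pt]{article}
\usepackage{times,a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\XFO}{\mathrm{XFO}_{\mathrm{qr}}}
\newcommand{\qr}{\mathrm{qr}}
\newcommand{\A}{\mathsf A}
\newcommand{\W}{\mathsf W}
\newcommand{\Qu}{\mathsf Q}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathrm E}
\newcommand{\plog}{\mathrm{polylog}\,n}
\newcommand{\negl}{n^{-\Omega(1)}}

\begin{document}

\title{Slicewise definability with oracles:\\
the W-, W$^*$-, and A-hierarchies in constant depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The W-, W$^*$-, and A-hierarchies of parameterized complexity are generated
by problems that are slicewise definable in fragments of first-order logic.
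We compare these fragments under Turing reductions computed by constant-depth
circuits of fpt size, and we obtain unconditional answers. The only
reductions between the classes $\A[\ell,t]$ of the A-matrix are those given
by the syntax. In particular, $\A[2]$ reduces to no level of the W-hierarchy,
and $\W[t+1]$ does not reduce to $\A[t]$. Moreover, $\W^*[t]$ does not reduce
to $\W[t]$ for any $t\ge3$.

These separations follow from a lower bound, with optimal exponent, for
circuits with oracle gates. For example, deciding in constant depth whether a
graph has a dominating set of size $k$ takes $n^{k-o(1)}$ gates, even if a
single gate can solve a clique instance of any polynomial size and with any
constant parameter.
\end{abstract}

\paragraph{Keywords.} first-order logic, built-in arithmetic, parameterized
$\AC$, A-matrix, oracle gates.

\section{Introduction}

A graph has a dominating set of at most $k$ vertices if and only if it
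satisfies
\[
\mathit{ds}_k:=\exists x_1\ldots\exists x_k\forall y\,
 \bigvee_{i=1}^k(x_i=y\vee Ex_iy).
\]
This sentence has two costly features: a block of quantifiers that grows with
$k$, and an alternation after that block. Both look unavoidable, but built-in
arithmetic can defeat such expectations. Chen, Flum, and Huang~\cite{cfh}
showed that with built-in $+$ and $\times$ all slices of the vertex cover
problem have definitions of quantifier rank~16. They identified the class
$\XFO$ of problems having slicewise definitions of bounded quantifier rank
with para-$\AC$. Using Sipser functions, they also proved that quantifier
rank yields a strict hierarchy inside this class.

The central hierarchies of parameterized complexity lie above $\XFO$, and
they too are given by slicewise definability. Let $\Sigma^{\ell,m}$ be the
class of sentences
\[
\exists\bar x_1\forall\bar x_2\ldots\Qu_\ell\bar x_\ell\;
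 \Qu_{\ell+1}y_1\ldots\Qu_{\ell+m}y_m\,\chi ,
\]
where the quantifiers alternate, the tuples $\bar x_i$ have arbitrary length,
the $y_j$ are single variables, and $\chi$ is quantifier-free. Thus
$\Sigma^{\ell,0}=\Sigma_\ell$. For $\ell,t\ge1$ let $\A[\ell,t]$ be the class
of problems slicewise definable in $\Sigma^{\ell,t-1}$, and set
\[
\W[t]:=\A[1,t],\qquad \A[t]:=\A[t,1].
\]
Finally, $\W^*[t]$ consists of the problems slicewise definable by sentences
$\exists\bar x\,\psi$, where $\psi$ has quantifier rank $\qr(\psi)\le t-1$.
Closing these classes under fpt-reductions gives the familiar classes of the
same names~\cite{dfr,fg01,fg05}. The classes $\A[\ell,t]$ form the
\emph{A-matrix}.

It is a basic open problem whether these closures are distinct. It is not
known whether the W-hierarchy is strict, whether it contains A[2], or whether
$\mathrm W^*[t]=\mathrm W[t]$ for $t\ge3$; the last equality does hold for
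$t\le2$~\cite{dft,df98}. Any separation would imply
$\mathrm P\ne\mathrm{NP}$. Chen and Flum~\cite{cf16} therefore proposed
para-$\AC$ as a setting for unconditional results. They introduced
para-$\AC$-reductions and observed that standard reductions, such as the one
from clique to dominating set, are of this kind.

We answer the three questions for the nonuniform Turing version of these
reductions. The starting point is that an oracle with fewer alternations does
not help to shorten a block of quantifiers.

\begin{theo}\label{thm:tight}
Let $s\ge1$ and $k\ge2$. There is a sentence in $\Sigma^{1,s}$ with $k$
variables in its first block, over a vocabulary independent of $k$, with the
following property. For no $\delta>0$ is it decided on structures of size $n$
by constant-depth circuits with $O(n^{k-\delta})$ gates, even if every gate
may evaluate one of finitely many $\Sigma_s$-sentences on a structure of size
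$n^{O(1)}$. For $s=1$ the same holds for $\mathit{ds}_k$.
\end{theo}

The exponent is optimal, since one negated $\Sigma_s$-query for every
$k$-tuple suffices. The theorem also has a purely logical reading. Add to
first-order logic arbitrary built-in relations and Lindstr\"om quantifiers
for all $\Sigma_s$-definable classes. Then every definition of our property
still has a subformula with at least $k$ free variables, because a formula
yields a circuit with one gate for each subformula and each assignment to its
free variables.

We write $\mathcal C\preceq\mathcal C'$ if every problem in $\mathcal C$ has
a constant-depth Turing reduction (Definition~\ref{def:red}) to some problem
in $\mathcal C'$. Our main result determines this relation on the whole
A-matrix.

\begin{theo}\label{thm:matrix}
For all $\ell,t,\ell',t'\ge1$,
\[
\A[\ell,t]\preceq\A[\ell',t']\iff \ell\le\ell'\ \text{ and }\ \ell+t\le\ell'+t'.
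\]
\end{theo}

Thus $\A[2]\not\preceq\W[t]$ and $\W[t+1]\not\preceq\A[t]$ for all $t$.
Quantifier rank and alternation can be separated as well, precisely in the
range that is open for fpt-reductions.

\begin{theo}\label{thm:star}
$\W^*[t]\not\preceq\W[t]$ for every $t\ge3$.
\end{theo}

For many-one reductions we also show that no level of the W- or A-hierarchy
is closed under complement.

\begin{theo}\label{thm:co}
For every $t\ge1$ there is a problem in $\W[t]$ whose complement has no
many-one constant-depth reduction to a problem in $\A[t]$.
\end{theo}

Two kinds of lower bounds are available for $\AC$, and neither suffices here.
Sipser functions~\cite{sip,has} defeat circuits of small depth, but the
reduction may be much deeper than the oracle. Rossman's planting
method~\cite{ros} defeats circuits of small size, but one oracle gate may
hide a circuit much larger than the one for exhaustive search.

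We split the input of a Sipser function into $k$ additive shares and hide
them among $kn$ random rows. On a random input, the value of each gate, and
the witness used by each oracle gate, can be predicted from $\AC$-functions
that each miss one share. The statement that these predictions are
inconsistent at some gate has no more alternations than the oracle. So it
cannot notice when the hidden Sipser function is made true. Hence the
predictions stay consistent, and the circuit does not change its answer.

Without oracle gates, the bound $n^{k-\delta}$ for $\mathit{ds}_k$ is due to
Chukhin~\cite{chu}, building on work of Choudhury, Limaye, Sreenivasaiah, and
Srinivasan~\cite{clss} on orthogonal vectors. Chukhin also bounds discrete
derivatives of gates by Fourier tails, as we do in Lemma~\ref{lem:sens}, and
our Lemma~\ref{lem:II} is an instance of Rossman's argument in that form.
Planted solutions any $k-1$ of whose parts look random appear in~\cite{kpr}.
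Lemma~\ref{lem:III} is related to the method of finite limits~\cite{hjp} and
to the skewed Sipser functions of~\cite{cost}. Bottesch~\cite{bot} separated
\emph{relativized} machine versions of the W- and A-hierarchies. Our problems
are unrelativized, and we restrict the reductions instead.

\subsection*{Organization of the paper}
Section~\ref{sec:sens} contains two lemmas on $\AC$-functions. In
Section~\ref{sec:blocks} we construct the shared Sipser functions. We prove
the lower bound for circuits with oracle gates in Section~\ref{sec:oracle},
and we derive the four theorems in Section~\ref{sec:sep}. Open problems are
discussed in the last section.

\subsection*{Some preliminaries on logic and reductions}
Let $[n]:=\{0,\ldots,n-1\}$. As in~\cite{cfh}, a structure has a universe
$[n]$ with built-in $<,+,\times$, and formulas may use constants
$\overline0,\overline1,\ldots$ for its first elements. Our lower bounds do not
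depend on the choice of the built-in relations. A \emph{parameterized
problem} is a class of pairs $(\mathcal A,k)$, where $k\in\mathbb N$ and
$\mathcal A$ has a fixed finite relational vocabulary. It is \emph{slicewise
definable} in a class $\Phi$ of sentences if there is a computable map
$k\mapsto\varphi_k\in\Phi$ such that $\varphi_k$ defines its $k$th slice.

Circuits have unbounded fan-in, and input nodes do not count as gates. A
circuit, or an oracle gate, receives a structure through the characteristic
strings of those relations that are not built in.

\begin{defn}\label{def:red}
A problem $\mathcal P$ has a \emph{constant-depth Turing reduction} to
$\mathcal P'$ if there is a $c\in\mathbb N$ such that every slice of
$\mathcal P$ is decided by a family of circuits of depth $O(1)$ with $O(n^c)$
gates and wires. Besides AND, OR, and NOT, the family may use oracle gates for
finitely many slices of $\mathcal P'$. The depth, the constant factor in the
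size, and the slices of $\mathcal P'$ may depend on the slice of $\mathcal P$.
The reduction is \emph{many-one} if the only oracle gate is the output gate.
\end{defn}

\section{The sensitivity of $\AC$-functions}\label{sec:sens}

In Sections~\ref{sec:sens}--\ref{sec:oracle} all objects depend on $n$, which
tends to infinity. The constants hidden in $O$, $\Omega$, and $\plog$ may
depend on the fixed parameters and on the constants bounding the size and
depth of the circuits at hand, but on nothing else. In particular, our
estimates are uniform over all ways of fixing some inputs. For a distribution
$\mu$ and a Boolean function $f$ we write $\mu(f)$ for the probability that
$f=1$.

Let $X=(X_1,\ldots,X_N)$ consist of $N\le n^{O(1)}$ independent random
variables with finite ranges. An \emph{$\AC$-function} of $X$ is computed by
a circuit of constant depth and size $n^{O(1)}$ whose inputs are arbitrary
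Boolean functions of single variables $X_i$. Let $X'$ be an independent copy
of $X$. For a set $T$ of indices, $X^T$ arises from $X$ by replacing $X_i$
with $X'_i$ for $i\in T$. We set
\[
\partial_Tf:=\bigoplus_{U\subseteq T}f(X^U).
\]

\begin{lem}\label{lem:sens}
Let $f$ be an $\AC$-function of $X$.
\begin{enumerate}
\item[(1)] For every constant $j\ge1$ we have
$\sum_{|T|=j}\Pr[\partial_Tf=1]\le\plog$.
\item[(2)] For all constants $\varepsilon,C>0$ there is a constant $w$ with
the following property. Let $R$ contain each index independently with
probability $\rho\le n^{-\varepsilon}$. Then with probability at least
$1-n^{-C}$ the function $T\mapsto f(X^T)$, for $T\subseteq R$, depends on at
most $w$ elements of $R$.
\end{enumerate}
\end{lem}

\begin{proof}
Swapping $X_i$ and $X'_i$ for all $i$ in a uniformly random set does not
change the distribution of $(X,X')$. So we may fix $X$ and $X'$, and prove
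the claims for $g(\xi):=f(X^{\{i\mid\xi_i=1\}})$ at a uniformly random point
$\xi\in\{0,1\}^N$. The function $g$ has an ordinary circuit of size
$S\le n^{O(1)}$ and constant depth $d$.

Now (2) is the classical fact that, under a uniformly random restriction
leaving each variable free with probability at most $n^{-\varepsilon}$, such
a circuit depends on more than $w$ variables with probability at most
$n^{-C}$, for a suitable constant $w$~\cite{ajt,fss,has}.

For (1) we regard $g$ as $\pm1$-valued. By the theorem of Linial, Mansour,
and Nisan~\cite{lmn},
\[
\sum_{|F|>\tau}\widehat g(F)^2\le 2S\cdot2^{-\tau^{1/d}/20}.
\]
This is at most $N^{-j}$ for some $\tau\le\plog$. For $|T|=j$ the derivative
$D_Tg=\sum_{F\supseteq T}\widehat g(F)\chi_{F\setminus T}$ is $2^{-j}$ times
the alternating sum of $g$ over the subcube through $\xi$ in the directions
$T$. If $g$ takes the value $-1$ an odd number of times on this subcube, then
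the sum is a nonzero integer. By Parseval's identity,
\[
\sum_{|T|=j}\Pr[\partial_Tf=1]\le4^j\sum_{|T|=j}\E\big[(D_Tg)^2\big]
 =4^j\sum_F\binom{|F|}{j}\widehat g(F)^2\le4^j(\tau^j+1).\qedhere
\]
\end{proof}

The next lemma adds one quantifier block to a one-sided indistinguishability
statement. It puts no restriction on the degree of the polynomial bounding
the fan-in of this block.

\begin{lem}\label{lem:step}
Let $\alpha,\beta$ be distributions on a finite set, $0<p\le1/2$, and
$\mu:=(1-p)\beta+p\alpha$. Let $\varphi=\bigvee_{a=1}^M\neg\psi_a$, where the
$\psi_a$ are $\AC$-functions of $m$ variables and $M,m\le n^{O(1)}$. Assume
that, whenever all variables but one are fixed, every $\psi_a$ satisfies
\[
\alpha(\psi_a)\le K\beta(\psi_a)+\varepsilon .
\]
Then $\beta^m(\varphi)\le\mu^m(\varphi)+pm\varepsilon+pK\cdot\plog$.
\end{lem}

\begin{proof}
Let $J$ be the least $a$ with $\psi_a=0$, and $J:=0$ if there is none. The
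$O(\log n)$ bits of $J$ are $\AC$-functions. For $0\le u\le p$ set
$\mu_u:=(1-u)\beta+u\alpha$ and $F(u):=\mu_u^m(\varphi)$. Draw
$X\sim\mu_u^m$, $A\sim\alpha$, and $B,B'\sim\beta$ independently, and write
$X_{i\leftarrow B}$ for $X$ with its $i$th variable replaced by $B$. Then
\[
-F'(u)=\sum_{i=1}^m\Big(\Pr[\varphi(X_{i\leftarrow B})=1]
 -\Pr[\varphi(X_{i\leftarrow A})=1]\Big).
\]
Condition on $X$ and $B$, and suppose that $a:=J(X_{i\leftarrow B})\ne0$. If
$\varphi(X_{i\leftarrow A})=0$, then $\psi_a(X_{i\leftarrow A})=1$. By
assumption, the probability of this event is at most
\[
K\Pr[\psi_a(X_{i\leftarrow B'})=1]+\varepsilon
 \le K\Pr[J(X_{i\leftarrow B'})\ne a]+\varepsilon .
\]
As $\beta\le2\mu_u$ pointwise, the $i$th summand is therefore at most
\[
K\Pr[J(X_{i\leftarrow B})\ne J(X_{i\leftarrow B'})]+\varepsilon
 \le4K\Pr[J(X)\ne J(X^{\{i\}})]+\varepsilon .
\]
Lemma~\ref{lem:sens}(1) with $j=1$, applied to the bits of $J$, gives
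$-F'(u)\le K\cdot\plog+m\varepsilon$. Integrate from $0$ to $p$.
\end{proof}

\section{Shared Sipser functions}\label{sec:blocks}

Fix integers $k\ge2$ and $s,b\ge1$, and set
\[
Q:=\lfloor n^{1/(2k)}\rfloor,\qquad r:=4k(b+2),\qquad h:=2r,\qquad
P:=\lceil Q^{1/h}\rceil .
\]
A \emph{junta} is a Boolean function of $O(\log n)$ arguments. We treat three
\emph{types} in parallel, one for each of our separations. Each type has a
class $\B_0$ of Boolean functions and a notion of \emph{cell}. Some cells are
called \emph{rare}.

\begin{description}
\item[Type I.] $\B_0$ consists of the juntas. A cell is an element of $\Z_Q$.
It is rare if it is $0$.
\item[Type II.] $\B_0$ consists of the functions computed by constant-depth
circuits with $O(n^b)$ wires. A cell consists of $h$ lists of $Q$ elements of
$\Z_Q^{h+1}$. It is rare if one can choose an element from each list so that
their sum is $0$.
\item[Type III.] $\B_0$ consists of the disjunctions of $O(n^b)$ conjunctions
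of $O(n^b)$ juntas. A cell consists of $h$ lists of $Q$ elements of
$\Z_{PQ}$. It is rare if every list contains $0$.
\end{description}
In each type, $\B_{j+1}$ consists of the disjunctions of $n^{O(1)}$ negations
of functions in $\B_j$. All disjunctions and conjunctions are nonempty. Of
course, $\B_j$ is closed under disjunctions of $n^{O(1)}$ functions if
$j\ge1$.

\begin{lem}\label{lem:closure}
Up to a change of the hidden constants, the following hold for every
$j\ge0$.
\begin{enumerate}
\item[(1)] $\B_j\subseteq\B_{j+1}$.
\item[(2)] $\B_j$ is closed under replacing every argument by a function of
$O(1)$ new arguments.
\item[(3)] If $\gamma$ is a conjunction or a disjunction of $O(\log n)$
literals and $\varphi\in\B_j$, then $\gamma\wedge\varphi$ and
$\gamma\vee\varphi$ belong to $\B_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $j=0$. In types I and II, (1) holds because $\B_0$ is closed under
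negation. In type III it holds because the negation of a conjunction of
$O(n^b)$ juntas lies in $\B_0$. Claims (2) and (3) are clear, since in types
I and III the changes can be made inside the juntas. The induction step is
immediate for (1) and (2). For (3) use
$\gamma\wedge\bigvee_a\neg\psi_a=\bigvee_a\neg(\neg\gamma\vee\psi_a)$ and
$\gamma\vee\bigvee_a\neg\psi_a=\bigvee_a\neg(\neg\gamma\wedge\psi_a)$.
\end{proof}

We need an elementary estimate. Let $\nu$ be a sum of pairwise independent
indicator variables with $\E[\nu]=1/L\le1$. Then
$\E[\nu(\nu-1)]\le1/L^2$, and hence
\begin{equation}\label{eq:count}
\frac1{2L}\le\Pr[\nu\ge1]\le\frac1L,\qquad
\Pr[\nu\ge2\mid\nu\ge1]\le\frac1L,\qquad
\E\big[L\nu\cdot1_{\nu\ge2}\big]\le\frac1L .
\end{equation}
In type II this applies, with $L=Q$, to the number of choices with sum $0$ in
a uniformly random cell. In type III it applies, with $L=P$, to the number of
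zeros in each list. So in all types the probability $p_0$ that a uniformly
random cell is rare satisfies $p_0=\Theta(1/Q)$.

A \emph{$0$-block} is a cell. For $1\le j\le s$, a \emph{$j$-block} is a
sequence of $m_j$ many $(j-1)$-blocks, and it is \emph{rare} if none of them
is rare. A uniformly random $j$-block is rare with probability
$p_j=(1-p_{j-1})^{m_j}$. We take $m_j$ minimal such that $p_j\le1/Q$ if
$j<s$, and such that $p_s\le n^{-k-1}$ if $j=s$. By induction,
$p_j=\Theta(1/Q)$ for $j<s$, and
\begin{equation}\label{eq:fanin}
p_{j-1}m_j=O(\log n),\qquad m_j\le Q^2\qquad(1\le j\le s).
\end{equation}
The group elements occurring in a block are its \emph{entries}. Blocks are
added entrywise. From now on the inputs of $\AC$-functions depend on single
entries.

A \emph{shared $j$-block} is a tuple $Y=(Y_0,\ldots,Y_{k-1})$ of $j$-blocks,
its \emph{shares}. Let $\mu_j$ be the uniform distribution on shared
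$j$-blocks. Let $\alpha_j$ and $\beta_j$ be $\mu_j$ conditioned on
$\sum_iY_i$ being rare and not rare, respectively. Under each of the three
distributions, any $k-1$ shares are uniform and independent. We may view a
shared $j$-block as a sequence of shared $(j-1)$-blocks. Then
\begin{equation}\label{eq:product}
\alpha_j=\beta_{j-1}^{\,m_j},\qquad\mu_j=\mu_{j-1}^{\,m_j},\qquad
\mu_{j-1}=(1-p_{j-1})\beta_{j-1}+p_{j-1}\alpha_{j-1}.
\end{equation}

\begin{defn}
A function of a shared block is \emph{blind} if it is an $\AC$-function that
ignores one of the shares. A \emph{$j$-test} is a function in $\B_j$ applied
to blind functions.
\end{defn}

Different arguments of a test may ignore different shares. The goal of this
section is to show that a test cannot certify that a block is rare.

\begin{prop}\label{pro:test}
Let $1\le j\le s$. Every $j$-test $\varphi$ on shared $j$-blocks satisfies
$\alpha_j(\varphi)\le\mu_j(\varphi)+\negl$.
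\end{prop}

We first deal with single cells of types II and III. A \emph{position} is a
pair $(i,v)\in[h]\times[Q]$, and it denotes the $v$th place in the $i$th
list. The \emph{column} of a shared cell at a position is the tuple of the
$k$ entries that its shares have there.

\begin{lem}\label{lem:II}
In type II every $0$-test $\psi$ on shared cells satisfies
$\alpha_0(\psi)\le\mu_0(\psi)+\negl$.
\end{lem}

\begin{proof}
Draw $X\sim\mu_0$ and a uniform $\bar v\in[Q]^h$. Draw $h$ new columns
uniformly, subject to the condition that their $hk$ entries have sum $0$. For
$I\subseteq[h]$ let $X(I)$ arise from $X$ by putting the $i$th new column at
position $(i,v_i)$, for every $i\in I$.

The distribution of $X([h])$ has density $Q\nu$ with respect to $\mu_0$,
where $\nu$ counts the choices with sum $0$ in the sum of the shares.
Conditioned on $\nu=1$, this distribution and $\alpha_0$ coincide. By
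\eqref{eq:count}, their total variation distance is at most $1/Q$. So it
suffices to show that $\psi(X([h]))=\psi(X)$ with probability $1-\negl$.

For a function $f$ of the shared cell, write $I\mapsto f(X(I))$ as a
multilinear polynomial over $\mathbb F_2$ in $h$ variables. Its coefficients
are $c_I(f)=\bigoplus_{U\subseteq I}f(X(U))$. Any $h-1$ new columns are
uniform and independent. Thus, if $f$ is an $\AC$-function and
$\emptyset\ne I\ne[h]$, then Lemma~\ref{lem:sens}(1), applied to the columns,
gives
\begin{equation}\label{eq:coeff}
\Pr[c_I(f)=1]\le Q^{-|I|}\cdot\plog .
\end{equation}
If $f$ is blind, then \eqref{eq:coeff} also holds for $I=[h]$, because the
parts of the new columns seen by $f$ are uniform and independent.

In the circuit that computes $\psi$ from blind functions, replace every AND
and OR gate by a tree of gates of fan-in two. The new circuit has $O(n^b)$
nodes. Each of them still computes an $\AC$-function, as it is the conjunction
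or disjunction of some inputs of an old gate. By \eqref{eq:coeff}, the
following hold with probability $1-n^bQ^{-r}\plog\ge1-O(1/n)$:
\begin{itemize}
\item[--] every node $f$ has $c_I(f)=0$ for $r\le|I|<h$;
\item[--] every blind input $f$ has $c_{[h]}(f)=0$.
\end{itemize}
Then, by induction, the polynomial of every node has degree less than $r$.
Indeed, a gate whose two inputs have degree less than $r$ has degree at most
$2r-2<h$, and its coefficients in the degrees $r,\ldots,h-1$ vanish.

Finally, \eqref{eq:coeff} shows that with probability $1-\plog/Q$ we have
$c_I(\psi)=0$ for all $I$ with $1\le|I|<r$. In that case the polynomial of
$\psi$ is constant.
\end{proof}

\begin{lem}\label{lem:III}
In type III every $0$-test $\psi$ on shared cells satisfies
$\alpha_0(\psi)\le2^hP^r\mu_0(\psi)+\negl$.
\end{lem}

\begin{proof}
Draw $X\sim\mu_0$. For every position independently, draw a new column
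uniformly among those with sum $0$. Let $R$ contain each position
independently with probability $Q^{-1/2}$. For each $i\in[h]$ choose $v_i$
uniformly subject to $(i,v_i)\in R$, or uniformly in $[Q]$ if this is
impossible. By symmetry, $\bar v$ is uniform in $[Q]^h$ and independent of
the old and new columns. For $I\subseteq[h]$ let $X(I)$ arise from $X$ by
using the new columns at the positions $(i,v_i)$ with $i\in I$.

To a blind function the new columns look like an independent copy of the old
ones. The test $\psi$ involves $n^{O(1)}$ blind functions. So by
Lemma~\ref{lem:sens}(2) and a Chernoff bound, the following hold with
probability $1-O(1/n)$:
\begin{itemize}
\item[--] $R$ contains at least $\sqrt Q/2$ positions of every list;
\item[--] every junta of $\psi$, viewed as a function of the set of positions
in $R$ at which the new column is used, depends on $O(\log n)$ positions.
\end{itemize}
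Fix $R$ and all columns so that these statements hold. Only $\bar v$ remains
random.

Let $\gamma$ be one of the conjunctions of $\psi$. Suppose that $\gamma$ is
true on $X([h])$ but false on $X(I)$ for all $|I|<r$. For every such $I$, the
first junta of $\gamma$ that is false on $X(I)$ is true on $X([h])$. So it
depends on a position $(i,v_i)$ with $i\notin I$. Starting from
$I=\emptyset$, we obtain distinct $i_1,\ldots,i_r$ such that, for each
$j\le r$, the first junta that is false on $X(\{i_1,\ldots,i_{j-1}\})$ depends
on $(i_j,v_{i_j})$. This junta is determined by $v_{i_1},\ldots,v_{i_{j-1}}$.
Hence a fixed sequence $i_1,\ldots,i_r$ has this property with probability at
most $(O(\log n)/\sqrt Q)^r$. There are at most $h^r$ sequences and $O(n^b)$
conjunctions, and $Q^{r/2}=\Omega(n^{b+2})$. Therefore
\begin{equation}\label{eq:limit}
\Pr[\psi(X([h]))=1]\le\sum_{|I|<r}\Pr[\psi(X(I))=1]+O(1/n).
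\end{equation}

Let $\nu_i$ be the number of zeros in the $i$th list of the sum of the
shares. The distribution of $X(I)$ has density $\prod_{i\in I}P\nu_i$ with
respect to $\mu_0$. By \eqref{eq:count}, it gives probability at most $h/P$ to
the event that $\nu_i\ge2$ for some $i\in I$. Outside this event the density
is at most $P^{|I|}$. So each summand in \eqref{eq:limit} is at most
$P^r\mu_0(\psi)+h/P$.

Conditioned on $\nu_i=1$ for all $i$, the distribution of $X([h])$ coincides
with $\alpha_0$. Again by \eqref{eq:count}, the two distributions have total
variation distance at most $h/P$. As $1/P=\negl$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:test}]
We use induction on $j$. Write $\varphi=\bigvee_a\neg\psi_a$ with
$(j-1)$-tests $\psi_a$. If all but one of the $m_j$ shared $(j-1)$-blocks are
fixed, then blind functions stay blind. So each $\psi_a$ becomes a
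$(j-1)$-test on the remaining block. We claim that then
\begin{equation}\label{eq:hyp}
\alpha_{j-1}(\psi_a)\le K\beta_{j-1}(\psi_a)+\negl
\quad\text{for some $K$ with }Kp_{j-1}=\negl .
\end{equation}
Given \eqref{eq:hyp}, the proposition follows from \eqref{eq:fanin},
\eqref{eq:product}, and Lemma~\ref{lem:step}.

Note that $\mu_{j-1}(\psi_a)\le\beta_{j-1}(\psi_a)+p_{j-1}$. So for $j\ge2$
the induction hypothesis yields \eqref{eq:hyp} with $K=1$. For $j=1$ we use
Lemma~\ref{lem:II} in type II, with $K=1$. In type III we use
Lemma~\ref{lem:III}, with $K=2^hP^r$; here $Kp_0\le2^hP^{-r}$.

It remains to treat $j=1$ in type I. Here we choose the representation of
$\varphi$ with more care. Writing the juntas in disjunctive normal form, we
may assume that every $\psi_a$ is a disjunction of $O(\log n)$ blind
functions. Grouping them by the ignored share, we get
$\psi_a=f_0\vee\ldots\vee f_{k-1}$, where $f_i$ ignores the $i$th share. As
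$\alpha_0(f_i)=\beta_0(f_i)\le\beta_0(\psi_a)$, we obtain \eqref{eq:hyp} with
$K=k$.
\end{proof}

\section{Circuits with oracle gates}\label{sec:oracle}

We keep the parameters of the previous section and fix one of the three
types. An \emph{instance} is a family $Z=(Z_{i,x})_{i\in[k],\,x\in[n]}$ of
$s$-blocks, called \emph{rows}. It is \emph{positive} if
$\sum_{i\in[k]}Z_{i,x_i}$ is rare for some $\bar x\in[n]^k$.

Under the \emph{null distribution} all rows are uniform and independent. A
null instance is positive with probability at most $n^kp_s\le1/n$. To sample
from the \emph{planted distribution}, draw a null instance $Z$, a uniform
$\bar x\in[n]^k$, and $Y\sim\alpha_s$, and replace $Z_{i,x_i}$ by $Y_i$ for
all $i\in[k]$. A planted instance is always positive.

\begin{theo}\label{thm:main}
Let $\delta>0$. Let $C$ be a constant-depth circuit with $O(n^{k-\delta})$
gates, each of which computes a function in $\B_s$. Assume that every input
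bit of $C$ depends on at most one entry of the instance. Then the acceptance
probabilities of $C$ under the null and the planted distribution differ by at
most $\negl$. In particular, for large $n$ the circuit $C$ does not decide
whether an instance is positive.
\end{theo}

OR and NOT gates belong to $\B_1\subseteq\B_s$, and an AND gate can be
replaced by two gates in $\B_1$. So the theorem also allows ordinary gates.

\begin{proof}
Write each gate as $g=\bigvee_{a=1}^{M_g}\neg\psi_{g,a}$, where
$\psi_{g,a}\in\B_{s-1}$ is applied to the inputs of $g$. The \emph{witness}
$J_g$ of $g$ is the least $a$ for which $\psi_{g,a}$ is false, and it is $0$
if there is none. We write it with $O(\log n)$ bits. The \emph{trace
functions} are the values of the gates and the bits of their witnesses,
regarded as functions of the instance. There are $O(n^{k-\delta}\log n)$ of
them, and all are $\AC$-functions.

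\medskip\noindent\textit{Predictions.}
Let $Z$ be an instance, $\bar x\in[n]^k$, and $Y$ a shared $s$-block. For
$I\subseteq[k]$ let $Z(I)$ arise from $Z$ by replacing $Z_{i,x_i}$ with $Y_i$
for $i\in I$. If $f$ is a trace function or an input bit, we define its
\emph{prediction} by
\[
f^*:=\bigoplus_{I\subsetneq[k]}f(Z(I)).
\]
The prediction is \emph{correct} if $f^*=f(Z([k]))$, that is, if
$\bigoplus_{I\subseteq[k]}f(Z(I))=0$. For fixed $Z$ and $\bar x$, the
prediction is a function of $2^k-1$ blind functions of $Y$. An input bit
depends on at most one row and $k\ge2$, so its prediction is always correct.

From now on let $Z$ be a null instance and let $\bar x$ be uniform. We write
$\Pr_\mu$ and $\Pr_\alpha$ for probabilities in which, independently,
$Y\sim\mu_s$ and $Y\sim\alpha_s$, respectively. The instance $Z([k])$ has the
null distribution in the first case and the planted distribution in the
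second.

Apply Lemma~\ref{lem:sens}(1) to the $kn$ rows, with $j=k$. The set of
replaced rows is uniform among $n^k$ sets. So the prediction of a given trace
function is incorrect with $\Pr_\mu$-probability at most $n^{-k}\plog$. Hence
\begin{equation}\label{eq:correct}
\Pr\nolimits_\mu[\text{all predictions are correct}]\ge1-n^{-\delta}\plog .
\end{equation}

\medskip\noindent\textit{Inconsistency is a test.}
Let $J_g^*$ be the number formed by the predicted bits of $J_g$. Let
$\psi^*_{g,a}$ be the value of $\psi_{g,a}$ on the predictions of the inputs
of $g$. For those possible values $a$ of $J_g^*$ that are not in
$\{1,\ldots,M_g\}$ we set $\psi^*_{g,a}:=1$. Define
\[
V:=\bigvee_g\Big(\big(\neg g^*\wedge\bigvee_{a=1}^{M_g}\neg\psi^*_{g,a}\big)
 \ \vee\ \bigvee_a\big(g^*\wedge[J_g^*=a]\wedge\psi^*_{g,a}\big)\Big).
\]
Thus $V$ says that some gate is predicted to be false although its predicted
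inputs make it true, or is predicted to be true although its predicted
witness fails. We use two properties of $V$.
\begin{enumerate}
\item[(a)] If all predictions are correct, then $V$ is false.
\item[(b)] If $V$ is false, then the value of every gate is predicted
correctly.
\end{enumerate}
Property (a) is clear. For (b), note that if $V$ is false, then every $g^*$
equals the value of $g$ on its predicted inputs. The input bits are predicted
correctly, so (b) follows by induction along $C$.

Let $g_0$ be the output gate and $o\in\{0,1\}$, and set
$\varphi_o:=V\vee[g_0^*=o]$. By Lemma~\ref{lem:closure}(1) and~(3),
$\varphi_o$ is a function in $\B_s$ of the predictions. So, by
Lemma~\ref{lem:closure}(2), for every fixed $Z$ and $\bar x$ it is an $s$-test
of $Y$.

\medskip\noindent\textit{Conclusion.}
We apply (b), then Proposition~\ref{pro:test} for each $Z$ and $\bar x$, and
finally (a) together with \eqref{eq:correct}:
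\begin{align*}
\Pr\nolimits_\alpha[C(Z([k]))=o]&\le\Pr\nolimits_\alpha[\varphi_o=1]\\
&\le\Pr\nolimits_\mu[\varphi_o=1]+\negl\\
&\le\Pr\nolimits_\mu[C(Z([k]))=o]+\negl .
\end{align*}
This holds for both values of $o$, which proves the theorem.
\end{proof}

\section{The separations}\label{sec:sep}

It remains to translate between sentences and the objects of the previous two
sections. We start with the oracles.

\begin{lem}\label{lem:gates}
Consider a gate that evaluates a fixed sentence $\varphi$ on a structure with
$O(n^c)$ elements. It computes a function in $\B_s$
\begin{itemize}
\item[--] of type I, if $\varphi\in\Sigma_s$;
\item[--] of type II, if $\varphi\in\Sigma^{s,m}$ and $b\ge cm$;
\item[--] of type III, if $\varphi\in\Sigma^{1,s+1}$ and $b\ge c$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\varphi$ in the form
$\exists\bar z_1\neg\exists\bar z_2\neg\ldots\exists\bar z_s\neg\,\psi$ by
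taking its first $s$ quantifier blocks. Each block becomes a disjunction of
$n^{O(1)}$ terms. Now fix the values of $\bar z_1,\ldots,\bar z_s$. In the
first case $\psi$ is quantifier-free and depends on $O(1)$ input bits. In the
second case $\psi$ has $m$ quantifiers, so it has a constant-depth circuit
with $O(n^{cm})$ wires. In the third case $\psi$ has the form
$\exists y\forall y'\chi$. So it is a disjunction of $O(n^c)$ conjunctions of
$O(n^c)$ functions of $O(1)$ input bits.
\end{proof}

\begin{lem}\label{lem:def}
For each type there are a vocabulary depending only on $s$, a sentence
$\sigma$ computable from $k$ and $b$, and, for large $n$, a map
$Z\mapsto\mathcal A(Z)$ from instances to structures with universe $[n]$ such
that:
\begin{enumerate}
\item[(1)] every bit of $\mathcal A(Z)$ depends on at most one entry of $Z$;
\item[(2)] $Z$ is positive if and only if $\mathcal A(Z)\models\sigma$;
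\item[(3)] in type I, $\sigma\in\Sigma^{1,s}$ and its first block has length
$k$; in type II, $\sigma\in\Sigma_{s+1}$; in type III,
$\sigma=\exists\bar x\,\psi$ with $\qr(\psi)=s+1$.
\end{enumerate}
\end{lem}

\begin{proof}
A cell of an $s$-block has an address $\bar y=(y_1,\ldots,y_s)$ with
$y_j\in[m_{s+1-j}]$. Unfolding the definitions, $Z$ is positive if and only
if
\[
\exists x_0\ldots\exists x_{k-1}\forall y_1\exists y_2\ldots\Qu y_s\,
 \pm\big(\text{the cell $\bar y$ of $\textstyle\sum_iZ_{i,x_i}$ is rare}\big).
\]
Here $\pm$ is a negation if $s$ is odd, and it is void if $s$ is even. In
both cases, existential quantifiers at the front of the bracket can be merged
with $\Qu y_s$. We let a variable range over any nonempty set of at most $n$
objects by fixing a surjection from $[n]$ onto that set. Relations are false
at all tuples not mentioned below.

\smallskip\noindent\textit{Type I.} Let $y_s$ code, in addition to the last
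component of the address, a tuple $\bar g\in\Z_Q^k$ with sum $0$. By
\eqref{eq:fanin} there are at most $Q^{k+1}\le n$ possibilities. Let
$R(i,x,\bar y)$ hold if the cell $\bar y$ of $Z_{i,x}$ equals $g_i$. Take
\[
\sigma:=\exists\bar x\,\forall y_1\exists y_2\ldots\Qu y_s\,
 \pm\bigwedge_{i\in[k]}R(\overline i,x_i,\bar y).
\]

\smallskip\noindent\textit{Type II.} Let $R(i,j,e,x,\bar y,v,g)$ hold if the
$e$th component of the entry at position $(j,v)$ in the cell $\bar y$ of
$Z_{i,x}$ is congruent to $g$ modulo $Q$. Add a ternary relation for addition
modulo $Q$. Then the bracket is expressed by an existential formula, which
guesses $v_0,\ldots,v_{h-1}$, the $kh(h+1)$ relevant components, and their
partial sums. Merging its quantifiers with $\Qu y_s$ gives a
$\Sigma_{s+1}$-sentence.

\smallskip\noindent\textit{Type III.} Let a variable $z$ code an element
$v\in[Q]$ and a tuple $\bar g\in\Z_{PQ}^k$ with sum $0$. There are at most
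$Q^{2k-1}\le n$ possibilities. Let $R(i,j,x,\bar y,z)$ hold if the entry at
position $(j,v)$ in the cell $\bar y$ of $Z_{i,x}$ equals $g_i$. Take
\[
\sigma:=\exists\bar x\,\forall y_1\exists y_2\ldots\Qu y_s\,
 \pm\bigwedge_{j\in[h]}\exists z\bigwedge_{i\in[k]}
 R(\overline i,\overline j,x_i,\bar y,z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Take the sentence $\sigma$ of type I. By Lemmas~\ref{lem:gates}
and~\ref{lem:def}, circuits as in the statement would contradict
Theorem~\ref{thm:main}.

For $s=1$ the sentence is equivalent to
$\exists\bar x\forall y\bigvee_i\neg R(\overline i,x_i,y)$. We build a graph
with $O(n)$ vertices. For each $i\in[k]$ it has a clique $\{i\}\times[n]$ and
two nonadjacent guards, which are joined exactly to this clique. Furthermore,
for each $y\in[n]$ it has a vertex that is joined exactly to those $(i,x)$ for
which $R(i,x,y)$ fails. Because of the guards, a dominating set of at most
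$k$ vertices consists of one vertex from each clique. So the graph satisfies
$\mathit{ds}_k$ if and only if $\sigma$ holds. Every bit of its adjacency
matrix depends on at most one entry of $Z$, and Theorem~\ref{thm:main}
applies again.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:matrix} and~\ref{thm:star}]
We first show that for all $s,t\ge1$,
\begin{equation}\label{eq:three}
\W[s+1]\not\preceq\A[s],\qquad\A[s+1]\not\preceq\A[s,t],\qquad
\W^*[s+2]\not\preceq\W[s+2].
\end{equation}
We use the types I, II, and III, respectively. Let $\mathcal P$ be the
problem whose $k$th slice, for $k\ge2$, is defined by the sentence $\sigma$ of
Lemma~\ref{lem:def} with $b:=k$. The other two slices are empty. Then
$\mathcal P$ lies in the class on the left.

Suppose that $\mathcal P$ reduces, with exponent $c\ge1$, to a problem in the
class on the right. An oracle gate has $O(n^c)$ inputs. So either it is
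constant, or it reads a structure with $O(n^c)$ elements. Choose $k>ct$. By
Lemma~\ref{lem:gates}, all oracle gates in the circuits for the $k$th slice
compute functions in $\B_s$. These circuits have $O(n^{k-1})$ gates,
contradicting Theorem~\ref{thm:main}. This proves \eqref{eq:three}, whose
last part is Theorem~\ref{thm:star}.

Now we turn to Theorem~\ref{thm:matrix}. If $\ell\le\ell'$ and
$\ell+t\le\ell'+t'$, then adding dummy quantifiers shows that
$\A[\ell,t]\subseteq\A[\ell',t']$. If $\ell>\ell'$, then
$\A[\ell'+1]\subseteq\A[\ell,t]$, and the second part of \eqref{eq:three}
applies. If $\ell+t>\ell'+t'$, set $s:=\ell'+t'-1$. Then
$\W[s+1]\subseteq\A[\ell,t]$ and $\A[\ell',t']\subseteq\A[s]$, and the first
part of \eqref{eq:three} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:co}]
Let $t\ge2$. We use type I with $s:=t-1$. The input consists of
$m:=\lfloor\sqrt n\rfloor$ instances, and the $k$th slice asks whether one of
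them is positive. This problem is in $\W[t]$: give $R$ a further argument for
the number of the instance, and add a variable to the first block of $\sigma$.

Suppose that the complement has a many-one reduction with exponent $c$ to a
problem in $\A[t]$, and let $k>\max\{c,1\}$. Expanding the first block of the
oracle sentence, we write the circuit as $\varphi=\bigvee_a\neg\psi_a$. Each
$\psi_a$ is a constant-depth circuit with $O(n^c)$ gates in $\B_s$. Let
$\beta$ be the null and $\alpha$ the planted distribution. By
Theorem~\ref{thm:main}, the hypothesis of Lemma~\ref{lem:step} holds with
$K=1$ and $\varepsilon=\negl$. Taking $p:=1/m$ we get
\[
1-m/n\le\beta^m(\varphi)\le\mu^m(\varphi)+o(1)\le(1-1/m)^m+o(1),
\]
which is false for large $n$.

For $t=1$ we use type II with $s=1$ and $k=2$, and we let $b$ be the
parameter. The input is a single shared $1$-block, and we ask whether the sum
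of its shares contains a rare cell. With the encoding of Lemma~\ref{lem:def},
this problem is in $\W[1]$, and every input bit is a blind function. Suppose
that the complement has a many-one reduction with exponent $c$ to a problem
in $\A[1]$. For $b\ge c$ it yields a $1$-test $\varphi$ that holds exactly if
the sum is rare. Then $\alpha_1(\varphi)=1$ and $\mu_1(\varphi)=p_1=o(1)$,
contradicting Proposition~\ref{pro:test}.
\end{proof}

\section{Conclusions}

We have determined all constant-depth Turing reductions between the classes
of the A-matrix, and we have separated $\W^*[t]$ from $\W[t]$ for $t\ge3$.
These results do not separate the corresponding classes under
fpt-reductions. They show that a collapse would need reductions that cannot
be carried out in constant depth, even with color-coding, nonuniform advice,
and nested oracle calls.

Chen, Flum, and Grohe~\cite{cfg} proved
$\mathrm W^*[t]\subseteq\mathrm W[2t-2]$ for $t\ge2$. Theorem~\ref{thm:star}
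shows that for $t=3$ the level $2t-2$ cannot be lowered by constant-depth
reductions. We conjecture that $\W^*[t]\not\preceq\W[2t-3]$ for all $t\ge3$.
A proof would presumably need a version of Lemma~\ref{lem:III} at every level
of a block.

Our argument rests on the low sensitivity of $\AC$-functions, so it does not
extend to reductions with parity gates. It would be interesting to have a
substitute for the predictions of Section~\ref{sec:oracle} in that setting.

\begin{thebibliography}{99}\small

\bibitem{ajt} M.~Ajtai. $\Sigma^1_1$-formulae on finite structures.
\emph{Annals of Pure and Applied Logic}, 24:1--48, 1983.

\bibitem{bot} R.~C.~Bottesch. On W[1]-hardness as evidence for
intractability. arXiv:1712.05766, 2017.

\bibitem{cost} X.~Chen, I.~C.~Oliveira, R.~A.~Servedio, and L.-Y.~Tan.
Near-optimal small-depth lower bounds for small distance connectivity. In
\emph{STOC}, 2016.

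\bibitem{cf16} Y.~Chen and J.~Flum. Some lower bounds in parameterized $\AC$.
In \emph{MFCS}, 2016. arXiv:1606.08014.

\bibitem{cfg} Y.~Chen, J.~Flum, and M.~Grohe. An analysis of the
W$^*$-hierarchy. \emph{Journal of Symbolic Logic}, 72:513--534, 2007.

\bibitem{cfh} Y.~Chen, J.~Flum, and X.~Huang. Slicewise definability in
first-order logic with bounded quantifier rank. In \emph{CSL}, 2017.

\bibitem{clss} T.~Choudhury, N.~Limaye, K.~Sreenivasaiah, and S.~Srinivasan.
New and improved concrete lower bounds for orthogonal vectors.
arXiv:2607.23799, 2026.

\bibitem{chu} N.~Chukhin. Exhaustive search is hard to beat in constant depth
for hyperclique and orthogonal vectors. arXiv:2611.06231, 2026.

\bibitem{df98} R.~G.~Downey and M.~R.~Fellows. Threshold dominating sets and
an improved characterization of W[2]. \emph{Theoretical Computer Science},
209:123--140, 1998.

\bibitem{dfr} R.~G.~Downey, M.~R.~Fellows, and K.~W.~Regan. Descriptive
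complexity and the W hierarchy. In \emph{Proof Complexity and Feasible
Arithmetics}, AMS, 1998.

\bibitem{dft} R.~G.~Downey, M.~R.~Fellows, and U.~Taylor. The parameterized
complexity of relational database queries and an improved characterization of
W[1]. In \emph{DMTCS}, 1996.

\bibitem{fg01} J.~Flum and M.~Grohe. Fixed-parameter tractability,
definability, and model-checking. \emph{SIAM Journal on Computing},
31:113--145, 2001.

\bibitem{fg05} J.~Flum and M.~Grohe. Model-checking problems as a basis for
parameterized intractability. \emph{Logical Methods in Computer Science},
1(1:2):1--36, 2005.

\bibitem{fss} M.~Furst, J.~B.~Saxe, and M.~Sipser. Parity, circuits, and the
polynomial-time hierarchy. \emph{Mathematical Systems Theory}, 17:13--27,
1984.

\bibitem{has} J.~H{\aa}stad. Almost optimal lower bounds for small depth
circuits. In \emph{STOC}, 1986.

\bibitem{hjp} J.~H{\aa}stad, S.~Jukna, and P.~Pudl\'ak. Top-down lower bounds
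for depth-three circuits. \emph{Computational Complexity}, 5:99--112, 1995.

\bibitem{kpr} D.~K\"uhnemann, A.~Polak, and A.~Rosen. The planted orthogonal
vectors problem. Preprint, 2025.

\bibitem{lmn} N.~Linial, Y.~Mansour, and N.~Nisan. Constant depth circuits,
Fourier transform, and learnability. \emph{Journal of the ACM}, 40:607--620,
1993.

\bibitem{ros} B.~Rossman. On the constant-depth complexity of $k$-clique. In
\emph{STOC}, 2008.

\bibitem{sip} M.~Sipser. Borel sets and circuit complexity. In \emph{STOC},
1983.

\end{thebibliography}

\end{document}
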